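# The logic of global choice in dependent type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park showed that dependent type theory with an impredicative universe of propositions and a global choice operator is consistent with the negation of excluded middle. We determine all second-order propositional sentences that his theory proves, and all with which it is consistent. Both sets are decidable. In particular, the theory is consistent with the negations of an infinite, strictly descending chain of weakenings of excluded middle. It nevertheless proves proof irrelevance and all of classical finite-type arithmetic. For intensional type theory we obtain the strongest possible propositional form of Park's theorem: global choice is consistent with the simultaneous negation of every propositional schema that is not intuitionistically valid.

## 1. Introduction

### 1.1 The theories

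Let $\mathsf C$ be intensional Martin-Löf type theory with the following structure.

- $\Pi$-types with $\beta$ and $\eta$.
- The types $0,1,2,\mathbb N$, sums, $\Sigma$-types, W-types and identity types, with their dependent eliminators and computation rules, and without $\eta$-rules.
- A universe $\mathsf{Type}$ closed under these formers.
- A universe $\mathsf{Prop}:\mathsf{Type}$, included in $\mathsf{Type}$. It contains the identity types and is closed under products $\forall$ over arbitrary types, with $\beta$ and $\eta$.
- A global choice operator
$$\mathsf{choice}:\Pi_{X:\mathsf{Type}}\,\|X\|\to X,\qquad \|X\|:=\forall P{:}\mathsf{Prop}.\,(X\to P)\to P.$$

The logical connectives have their usual impredicative encodings. Proof irrelevance is not assumed. We write FE for function extensionality.

Adding equality reflection to $\mathsf C$ gives the theory $\mathsf P$ of Park [15, Theorem 1.1], which proves FE. Let $\mathsf P^+$ be its extension in [15, §5] by proof irrelevance, inductive families, quotients with soundness, and a universe hierarchy with choice at every level. This covers a large fragment of Lean without propositional extensionality. As in [15], our metatheory is ZFC with inaccessible cardinals for the universes.

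A *second-order sentence* is a closed proposition built from propositional variables using the connectives and quantifiers over $\mathsf{Prop}$.

### 1.2 Previous results

The best previous independence result for these theories is the following.

**Theorem (Park [15]).** *$\mathsf P$, and even $\mathsf P^+$, is consistent with the negation of $\forall p.\,p\vee\neg p$ together with the negation of propositional extensionality.*

Park constructs a model $\mathcal M_\alpha$ of "staged sets" for each nonzero ordinal $\alpha$ below the first universe, and proves the theorem with $\alpha=\omega$. We use these facts from [15, §§3–5].

- $\mathcal M_\alpha$ is a model of $\mathsf P^+$. Park states the extra rules of $\mathsf P^+$ for $\alpha=\omega$, but his verification uses only that the stages are well-ordered.
- Propositions take values in $\alpha+1$, and a closed proposition holds iff its value is $0$. The value of $\bot$ is $\alpha$.
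- The value of $p\to q$ is $0$ if $q\le p$, and is $q$ otherwise. Disjunction is minimum, and $\forall$ over $\mathsf{Prop}$ is supremum.
- The negation of propositional extensionality holds when $\alpha\ge2$.

We write $[\![\varphi]\!]_\alpha$ for the value of $\varphi$. Earlier countermodels, for weaker systems, are due to Bell [4], Maietti, Pasquali and Rosolini [13], and Sato and Garrigue [17].

Some consequences of choice were also known. Choice gives decidable equality when proofs or truncations are assumed irrelevant (Werner [19]; Kraus, Escardó, Coquand and Altenkirch [11]). Bell [4] derived the linearity axiom $(p\to q)\vee(q\to p)$ from Hilbert's unguarded $\varepsilon$-operator and a decidability hypothesis. Proof irrelevance follows from choice and excluded middle [2], and its double-negated form follows from weak excluded middle [18]. For type theory without a choice operator, Otten and van den Berg [14] show that no non-intuitionistic propositional schema is provable.

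### 1.3 New results

Our first theorem limits how far Park's theorem can be strengthened in his theory.

**Theorem A.** *$\mathsf C+\mathrm{FE}$, and hence $\mathsf P$, proves:*

1. *proof irrelevance, and decidability of equality on every $X:\mathsf{Type}$;*
2. *$\neg p+\neg\neg p$ and $(p\to q)+(q\to p)$ for all propositions $p,q$;*
3. *the limited principle of omniscience, and in fact excluded middle for every formula of arithmetic in all finite types.*

The new points are that no irrelevance hypothesis is needed, and part 3.

Park decides the status of one second-order sentence, excluded middle. The next theorem decides all of them.

**Theorem B.** *Let $T$ be any theory between $\mathsf C+\mathrm{FE}$ and $\mathsf P^+$. For every second-order sentence $\varphi$,*
$$T\vdash\varphi\iff [\![\varphi]\!]_\alpha=0\ \text{ for all }\ 0<\alpha<\omega^\omega .$$
*This condition is decidable.*

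**Corollary C.** *Let $T$ be as in Theorem B.*

1. *A second-order sentence is consistent with $T$ iff it holds in $\mathcal M_{\omega^n}$ for some $n\ge0$.*
2. *For quantifier-free $\theta$, $T$ proves $\forall\bar p.\,\theta$ iff $\theta$ belongs to Gödel–Dummett logic. $T$ is consistent with the negations of all the other sentences $\forall\bar p.\,\theta$ at once.*
3. *There are second-order sentences $\mathrm{EM}_0,\mathrm{EM}_1,\dots$, with $\mathrm{EM}_0$ equivalent to excluded middle, such that $T$ proves each $\mathrm{EM}_n\to\mathrm{EM}_{n+1}$ and none of the converses. $T$ is consistent with all $\neg\mathrm{EM}_n$ together with the negation of propositional extensionality.*

Part 3 strictly strengthens Park's theorem. His model $\mathcal M_\omega$ satisfies $\mathrm{EM}_1$.

Park notes that his theorem also applies to intensional type theory. There, much more is true.

**Theorem D.**

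1. *$\mathsf C$ is consistent with the set of all sentences $\neg\forall\bar p.\,\theta$, where $\theta$ is a quantifier-free formula not provable in intuitionistic propositional logic, together with the negations of propositional extensionality and of proof irrelevance.*
2. *$\mathsf C$ is consistent with the negation of the lesser limited principle of omniscience (LLPO).*

*Both statements remain true after adding uniqueness of identity proofs and a universe hierarchy with choice at every level.*

Thus the propositional logic of global choice is exactly intuitionistic logic in $\mathsf C$, and exactly Gödel–Dummett logic once FE is added. By Diaconescu's argument it becomes classical once propositional extensionality is added too.

## 2. Proof irrelevance and linearity

In §§2–3 we reason inside $\mathsf C+\mathrm{FE}$. We write $|x|:\|X\|$ for the image of $x:X$. By choice, we can eliminate $\bot$, $\vee$, and $\exists$ over members of $\mathsf{Type}$ into arbitrary types.

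The first lemma is a form of Hurkens's paradox [9, 18]. We include a proof, following Coquand's presentation [5].

**Lemma 2.1.** *There are no $B:\mathsf{Prop}$ and $\sigma:\mathsf{Prop}\to B$ such that $\sigma a=\sigma b\to\neg\neg(a\leftrightarrow b)$ for all $a,b$.*

*Proof.* Suppose there are. For $z:B$ put $[z]:=\neg\neg\exists a.\,(\sigma a=z\wedge a)$. Then $[\sigma a]\leftrightarrow\neg\neg a$.

For $X:\mathsf{Prop}$ put $SX:=(X\to B)\to B$. For $f:X\to Y$ put $Sf\,F:=\lambda q.\,F(q\circ f)$. Define
$$U:=\forall X.\,(SX\to X)\to X,\qquad \mathsf{fold}_g\,u:=u\,X\,g\quad(g:SX\to X),$$
$$\mathsf{in}\,F:=\lambda X\,g.\;g\,(S\,\mathsf{fold}_g\,F),\qquad \mathsf{out}:=\mathsf{fold}_{S\,\mathsf{in}},\qquad\delta:=\mathsf{in}\circ\mathsf{out}.$$
Here $\mathsf{in}:SU\to U$ and $\mathsf{out}:U\to SU$. By $\beta$-conversion,
$$\mathsf{out}(\mathsf{in}\,F)\,p=F(p\circ\delta),\qquad \mathsf{out}(\delta x)\,p=\mathsf{out}\,x\,(p\circ\delta).$$
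Put
$$p_0\,x:=\sigma\big(\forall p.\,[p(\delta x)]\to\neg[\mathsf{out}\,x\,p]\big),\qquad F_0\,p:=\sigma\big(\forall x.\,[p\,x]\to\neg[\mathsf{out}\,x\,p]\big),$$
and $x_0:=\mathsf{in}\,F_0$. Both arguments of $\sigma$ are $\neg\neg$-stable, so they are equivalent to $[p_0x]$ and $[F_0p]$ respectively. Now:

(a) $[p_0x]\to[p_0(\delta x)]$, by instantiating the hypothesis at $p\circ\delta$.

(b) $[F_0p]\to[F_0(p\circ\delta)]$, by instantiating the hypothesis at $\delta x$.

(c) $[F_0p]\to\neg[p\,x_0]$, by (b) and $\mathsf{out}\,x_0\,p=F_0(p\circ\delta)$.

(d) $[F_0p_0]$ holds: instantiate $[p_0x]$ at $p_0$ and use (a).

(e) $[p_0x_0]$ holds, by (c) applied to $p\circ\delta$.

Statements (c), (d) and (e) are contradictory. ∎

For $q:\mathsf{Prop}$ let $W_q:=\neg q+\neg\neg q$, and let $k_0,k_1:q\to2$ be the two constant maps. By FE, any two elements of $W_q$ are equal, and
$$k_0=k_1\;\leftrightarrow\;\neg q.\tag{1}$$

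**Lemma 2.2.** *There are $B:\mathsf{Prop}$ and $\sigma:\mathsf{Prop}\to B$ such that $\sigma a=\sigma b$ and $a\neq b$ together imply $\Pi_q W_q$.*

*Proof.* For $q,a,b:\mathsf{Prop}$ and $k:q\to2$, define
$$X_{q,a,b}(k):=\sum_{y:\mathsf{Prop}}\Big(\big((y=a)\times(k=k_0)+(y=b)\times(k=k_1)\big)\to W_q\Big)\to W_q .$$
We omit the subscripts. By FE, elements of $X(k)$ with equal first components are equal. For $n:\neg q$ and $y:\mathsf{Prop}$ we have the element $x(k,n,y):=(y,\lambda\_.\,\mathsf{inl}\,n)$ of $X(k)$. Put
$$B:=\forall q\,a\,b.\;\neg q\to\|X(k_0)\|,\qquad \sigma y:=\lambda q\,a\,b\,n.\;|x(k_0,n,y)|.$$

Suppose $\sigma a=\sigma b$ and $a\ne b$, and fix $q$. Let $f(k,h)$ be the first component of $\mathsf{choice}\,X(k)\,h$. The left summand gives an element $u:X(k_0)$ with first component $a$. The right summand gives an element $v:X(k_1)$ with first component $b$.

Our goal is $W_q$. We may therefore apply the second components of the elements chosen from $|u|$ and $|v|$, and assume
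$$f(k_0,|u|)=a\ \text{ or }\ k_0=k_1,\qquad\text{and}\qquad f(k_1,|v|)=b\ \text{ or }\ k_1=k_0 .$$
If $k_0=k_1$, then $\neg q$ by (1), and we are done. In the remaining case we prove $\neg\neg q$. Given $n:\neg q$, we have $u=x(k_0,n,a)$ and $v=x(k_1,n,b)$. Hence
$$a=f(k_0,|x(k_0,n,a)|)=f(k_0,|x(k_0,n,b)|)=f(k_1,|x(k_1,n,b)|)=b.$$
The second equality uses $\sigma a=\sigma b$. The third applies the function $k\mapsto f(k,|x(k,n,b)|)$ to the equality $k_0=k_1$ given by (1). This contradicts $a\neq b$. ∎

**Proof of Theorem A(1).** If $\neg\Pi_qW_q$, the map of Lemma 2.2 satisfies $\sigma a=\sigma b\to\neg\neg(a=b)$, contrary to Lemma 2.1. So $\neg\neg\Pi_qW_q$.

Suppose that $h\ne h'$ are proofs of a proposition $B$. Given $\Pi_qW_q$, send $q$ to $h$ if $\neg q$ and to $h'$ if $\neg\neg q$. This map contradicts Lemma 2.1. Therefore $\neg\neg(h=h')$ for any two proofs of a proposition. Since equality in $2$ is decidable,
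$$\text{every map from a proposition to }2\text{ is constant.}\tag{2}$$

We can now use the argument of [11, 19]. Let $X:\mathsf{Type}$ and $a,b:X$. For $x:X$ and $h:\|(x=a)+(x=b)\|$, let $t(x,h):2$ record the summand selected by $\mathsf{choice}$. There are evident proofs $h_a$ at $x=a$ and $h_b$ at $x=b$. If $t(a,h_a)=t(b,h_b)$, then $a=b$, whichever the common value is. Conversely, $a=b$ implies $t(a,h_a)=t(b,h_b)$, by path induction and (2). So $a=b$ is decidable.

In particular equality of proofs is decidable, and $\neg\neg(h=h')$ gives $h=h'$. ∎

**Proof of Theorem A(2).** Deciding the equality in (1) gives $W_q$.

Choice gives $t:p\vee q\to2$ such that $t\,h=0$ implies $p$ and $t\,h=1$ implies $q$. Decide whether $t=\lambda\_.\,0$. If so, then $q\to p$. If not, then (2) and FE give $t\,h=1$ for every $h$, so $p\to q$. ∎

## 3. Witnesses, tests and arithmetic

An *$\varepsilon$-operator* on a type $S$ is a map $\varepsilon:(S\to\mathsf{Prop})\to S$ such that $\psi\,x\to\psi(\varepsilon\psi)$ for all $\psi$ and $x$. Unlike $\mathsf{choice}$, it does not ask for a proof of existence.

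**Lemma 3.1.** *For every $X:\mathsf{Type}$, the type $2^X$ has an $\varepsilon$-operator.*

*Proof.* Given $\psi$, let $H:=\exists x.\,\psi\,x$. Choice gives $w:H\to2^X$ with $\psi(w\,h)$ for all $h$. Using Theorem A(2), define $(\varepsilon\psi)\,a:=1$ if $\neg\neg\exists h.\,w\,h\,a=1$, and $(\varepsilon\psi)\,a:=0$ if $\neg\exists h.\,w\,h\,a=1$. For any $h:H$, statement (2) gives $(\varepsilon\psi)\,a=w\,h\,a$ for all $a$. By FE, $\varepsilon\psi=w\,h$, so $\psi(\varepsilon\psi)$. ∎

We cannot decide whether a proposition is true. The next lemma provides a substitute, in the spirit of Friedman's $A$-translation. A *test* consists of $s,R:\mathsf{Prop}$ and $d:\mathsf{Prop}\to2$ such that, for all $p$,
$$d\,p=1\to(s\to p),\qquad d\,p=0\to\big((s\to p)\to R\big).$$
Thus $d$ decides truth under the hypothesis $s$, with $R$ in the role of falsity.

**Lemma 3.2.** *Let $r:\mathsf{Prop}$. If $R\vee(s\to r)$ holds for every test $(s,R,d)$, then $r$ holds.*

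*Proof.* Fix $s$. Linearity, applied to $s$ and $s\to p$, gives
$$(s\to p)+\big((s\to p)\to s\big)$$
for every $p$. This defines a test with $R=s$. Hence $s\vee(s\to r)$ for every $s$.

By choice, there is then $d$ with $d\,p=1\to p$ and $d\,p=0\to(p\to r)$. So $(\top,r,d)$ is a test. A second use of the hypothesis gives $r\vee(\top\to r)$, and hence $r$. ∎

**Proof of Theorem A(3).** For $\xi:2^{\mathbb N}$ let $\mathrm{fin}\,\xi:=\exists n.\,\xi\,n=1$, and let $\xi':=\lambda n.\,\xi(n+1)$. We first prove Markov's principle. Assume $\neg\neg\mathrm{fin}\,\xi$, and let $(s,R,d)$ be a test.

Call $\zeta:2^{\mathbb N}$ *bad* if $d(\mathrm{fin}\,\zeta)=0$, and either $\zeta\,0=1$ or $d(\mathrm{fin}\,\zeta')=1$. Badness is decidable. By examining $\varepsilon(\mathrm{bad})$, we either find a bad $\zeta$ or learn that there is none.

- If $\zeta$ is bad, then $s\to\mathrm{fin}\,\zeta$. Since $d(\mathrm{fin}\,\zeta)=0$, we get $R$.
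- If no $\zeta$ is bad, induction on $n$ gives $\forall\zeta.\,\zeta\,n=1\to d(\mathrm{fin}\,\zeta)=1$. Thus $\neg\neg\mathrm{fin}\,\xi$ implies $d(\mathrm{fin}\,\xi)=1$, so $s\to\mathrm{fin}\,\xi$.

Lemma 3.2 gives $\mathrm{fin}\,\xi$. Together with Theorem A(2), this makes $\mathrm{fin}\,\xi$ decidable for every $\xi$. That is the limited principle of omniscience.

Consequently $\mathbb N$ is a retract of $2^{\mathbb N}$: send a sequence to the position of its first $1$, or to $0$ if there is none. If $S$ is a retract of $2^X$, then $Y\to S$ is a retract of $2^{Y\times X}$. An $\varepsilon$-operator passes along a retraction $j$, by $\psi\mapsto j(\varepsilon(\psi\circ j))$. So every finite type over $\mathbb N$ has an $\varepsilon$-operator.

For decidable $\psi$ on such a type,
$$(\exists x.\,\psi\,x)\leftrightarrow\psi(\varepsilon\psi),\qquad(\forall x.\,\psi\,x)\leftrightarrow\psi(\varepsilon(\lambda x.\neg\psi\,x)).$$
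Equations are decidable by Theorem A(1). By induction on formulas, every formula of finite-type arithmetic is decidable. ∎

## 4. Proof of Theorem B

We use the following theorem of Doner, Mostowski and Tarski [6]; see also Jeřábek [10].

**Fact 4.1.** *The first-order theory of the class of well-orders is decidable. Its models are the linear orders in which every nonempty subset definable with parameters has a least element. A sentence true in some well-order is true in an ordinal below $\omega^\omega$.*

All connectives are defined from $\to$ and $\forall$. For a second-order formula $\psi(p_1,\dots,p_n)$, define a first-order formula $y\Vdash\psi(\bar x)$ in the language of orders:
$$\begin{aligned}
y\Vdash p_j&\;:\iff\; x_j\le y,\\
y\Vdash(\psi\to\chi)(\bar x)&\;:\iff\;\forall z\ge y\;\big(z\Vdash\psi(\bar x)\Rightarrow z\Vdash\chi(\bar x)\big),\\
y\Vdash(\forall p.\,\psi)(\bar x)&\;:\iff\;\forall x\;\;y\Vdash\psi(\bar x,x).
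\end{aligned}$$
By induction, in the order $\alpha+1$ this says $[\![\psi(\bar x)]\!]_\alpha\le y$. For a sentence $\varphi$, let $\varphi^*$ be the first-order sentence

> if there is a greatest element, then $\forall y\;\,y\Vdash\varphi$.

It holds in the one-point order. By Fact 4.1, the right side of Theorem B therefore says that $\varphi^*$ belongs to the theory of well-orders. This is decidable.

If $T\vdash\varphi$, the right side holds by soundness of Park's models. For the converse, suppose that $\mathsf C+\mathrm{FE}\nvdash\varphi$. We construct a model of the theory of well-orders in which $\varphi^*$ fails.

**Codes for propositions.** Put $\Omega:=2^{\mathsf{Prop}}$, and define $\tau:\Omega\to\mathsf{Prop}$ by
$$\tau x:=\exists q.\,(x\,q=1\wedge q).$$
Equality on $\mathsf{Prop}$ is decidable, so each $p$ has a code $\ulcorner p\urcorner:\Omega$, the characteristic function of $\{p\}$. It satisfies $\tau\ulcorner p\urcorner\leftrightarrow p$. Second-order formulas respect logical equivalence of their arguments. Hence, for such $\psi$,
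$$(\forall p{:}\mathsf{Prop}.\,\psi(p))\leftrightarrow(\forall x{:}\Omega.\,\psi(\tau x)).\tag{3}$$
By Lemma 3.1, $\Omega$ has an $\varepsilon$-operator.

**A prime filter.** Let $\Gamma$ be the context consisting of variables $s,R,d$ and the two hypotheses of a test. From now on, terms and provability refer to $\mathsf C+\mathrm{FE}$ in context $\Gamma$.

By Lemma 3.2, $R\vee(s\to\varphi)$ is not provable. Propositions modulo provable equivalence form a distributive lattice. Choose a prime filter $\mathcal F$ that omits $R\vee(s\to\varphi)$. For every term $b:2$, exactly one of $b=0$ and $b=1$ lies in $\mathcal F$.

Call a proposition $p$ *true* if $(s\to p)\in\mathcal F$. Members of $\mathcal F$ are true, truth is closed under modus ponens, and $\varphi$ is not true. Since $R\notin\mathcal F$, the hypotheses of a test give
$$p\text{ is true}\iff(d\,p=1)\in\mathcal F.\tag{4}$$

For every term $\psi:\Omega\to\mathsf{Prop}$,
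$$\forall x.\,\psi\,x\text{ is true}\iff\psi\,t\text{ is true for every term }t:\Omega.\tag{5}$$
For the nontrivial direction take $t:=\varepsilon(\lambda x.\,d(\psi\,x)=0)$. By (4), $(d(\psi\,t)=1)\in\mathcal F$. This proposition provably implies $\forall x.\,d(\psi\,x)=1$, which provably implies $s\to\forall x.\,\psi\,x$.

**The order.** For terms $t,u:\Omega$, put $t\le u$ iff $\tau u\to\tau t$ is true. This is a preorder. It is total by Theorem A(2) and primeness of $\mathcal F$. Let $M$ be the associated linear order. Its least element is $\ulcorner\top\urcorner$ and its greatest is $\ulcorner\bot\urcorner$.

**Claim 1.** *For each first-order formula $\chi(x_1,\dots,x_n)$ there is a term $b_\chi:\Omega^n\to2$ such that $M\models\chi(\bar t)$ iff $(b_\chi\bar t=1)\in\mathcal F$.*

For $x\le y$ use $d(\tau y\to\tau x)$ and (4). Equality is the conjunction of two inequalities. For the Boolean connectives use the Boolean operations on $2$. For $\exists y\,\chi(\bar x,y)$ use
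$$b_\chi\big(\bar x,\ \varepsilon(\lambda y.\,b_\chi(\bar x,y)=1)\big).$$
By the defining property of $\varepsilon$, if any term is a witness in $M$, then so is the displayed $\varepsilon$-term. This proves the claim.

**Claim 2.** *Every nonempty subset $Z$ of $M$ definable with parameters has a least element.*

By Claim 1, $Z=\{t:(b\,t=1)\in\mathcal F\}$ for a term $b:\Omega\to2$. Put $t:=\varepsilon(\lambda x.\,b\,x=1\wedge\tau x)$. For every $u\in Z$,
$$\big(\tau u\to(b\,t=1\wedge\tau t)\big)\in\mathcal F.$$
If $t\in Z$, this shows that $t$ is least in $Z$. Otherwise $(b\,t=0)\in\mathcal F$, so $\neg\tau u\in\mathcal F$ for every $u\in Z$. Then $Z$ consists of the greatest element of $M$ alone. This proves the claim.

**Claim 3.** *For every second-order formula $\psi$, we have $M\models(u\Vdash\psi(\bar t))$ iff $\tau u\to\psi(\tau\bar t)$ is true.*

We use induction on $\psi$. For variables this is the definition of the order. For $\forall$ it follows from (3) and (5).

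Consider $\psi\to\chi$, with parameters omitted. Suppose that $\tau u\to(\psi\to\chi)$ is true. If $v\ge u$ and $v\Vdash\psi$, then $\tau v\to\tau u$ and $\tau v\to\psi$ are true. So $\tau v\to\chi$ is true, that is, $v\Vdash\chi$. Conversely, suppose $u\Vdash\psi\to\chi$, and take $v:=\ulcorner\tau u\wedge\psi\urcorner$. Then $v\ge u$ and $v\Vdash\psi$. Hence $v\Vdash\chi$, which says that $\tau u\wedge\psi\to\chi$ is true. This proves the claim.

By Claim 2 and Fact 4.1, $M$ is a model of the theory of well-orders. It has a greatest element. Since $\varphi$ is not true, Claim 3 gives $\ulcorner\top\urcorner\nVdash\varphi$. So $\varphi^*$ fails in $M$. ∎

## 5. Proof of Corollary C

Let $\alpha=\beta+\gamma$ with $\gamma>0$. Define $\pi:\alpha+1\to\gamma+1$ by $\pi(p)=0$ for $p\le\beta$ and $\pi(\beta+\eta)=\eta$. This map is surjective and preserves implication and suprema. Hence $[\![\varphi]\!]_\gamma=\pi[\![\varphi]\!]_\alpha$ for every second-order sentence. In particular,
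$$[\![\varphi]\!]_\alpha\le\beta\;\Longrightarrow\;[\![\varphi]\!]_\gamma=0.\tag{6}$$

**(1)** A sentence that holds in some $\mathcal M_{\omega^n}$ is consistent with $T$. Conversely, if $T\nvdash\neg\varphi$, Theorem B gives $0<\alpha<\omega^\omega$ with $[\![\varphi]\!]_\alpha<\alpha$. Let $n$ be the last exponent in the Cantor normal form of $\alpha$. Then $\alpha=\beta+\omega^n$ for all sufficiently large $\beta<\alpha$. By (6), $\varphi$ holds in $\mathcal M_{\omega^n}$.

**(2)** Gödel–Dummett logic is intuitionistic logic with the linearity axiom, so its theorems are provable by Theorem A(2). Dummett [7] showed that every other $\theta$ takes a nonzero value under some assignment in $\omega+1$. Then $[\![\forall\bar p.\,\theta]\!]_\omega\ne0$. By (6) with $\alpha=\gamma=\omega$, this value is not finite. So $\neg\forall\bar p.\,\theta$ holds in $\mathcal M_\omega$.

**(3)** Define
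$$L_0(r):=\top,\qquad \partial_n(r):=\forall p.\,L_n(p)\to\big(p\vee(p\to r)\big),\qquad L_{n+1}(r):=\partial_n(r)\to r,$$
and
$$\mathrm{EM}_n:=\partial_n(\bot)=\forall p.\,L_n(p)\to(p\vee\neg p).$$
Call the ordinals $\omega^n\cdot\eta$, including $0$, the multiples of $\omega^n$. We show by induction that $L_n(r)$ has value $0$ if $r$ is a multiple of $\omega^n$, and value $r$ otherwise. This is clear for $n=0$. Given it for $n$, the truth tables yield
$$[\![\partial_n(r)]\!]_\alpha=\sup\{p<r: p\text{ is a multiple of }\omega^n\}.$$
This supremum equals $r$ if $r$ is a multiple of $\omega^{n+1}$, and is smaller than $r$ otherwise. That gives the statement for $n+1$.

Now take $r=\alpha$. The values of $\mathrm{EM}_n$ do not increase with $n$, so $T\vdash\mathrm{EM}_n\to\mathrm{EM}_{n+1}$ by Theorem B. Moreover, in $\mathcal M_\alpha$:

- $\mathrm{EM}_n$ holds iff $\alpha\le\omega^n$;
- $\neg\mathrm{EM}_n$ holds iff $\alpha$ is a multiple of $\omega^{n+1}$.

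Thus $\mathcal M_{\omega^{n+1}}$ satisfies $\mathrm{EM}_{n+1}\wedge\neg\mathrm{EM}_n$. The model $\mathcal M_{\omega^\omega}$ satisfies every $\neg\mathrm{EM}_n$ and refutes propositional extensionality. ∎

The sentences $\mathrm{EM}_n$ also show that the bound $\omega^\omega$ in Theorem B cannot be lowered.

## 6. Models of the intensional theory

By Theorem A, a model for Theorem D must violate FE. We use a form of realizability in which each element carries exactly one realizer. We also allow error elements, an idea taken from the exceptional type theory of Pédrot and Tabareau [16].

Let $D$ be an extensional combinatory algebra with at least two elements. It interprets untyped $\lambda$-terms and validates $\beta$ and $\eta$. Write $\mathbf I$ and $\mathbf K$ for the usual combinators. Fix a possibly empty set $E\subseteq D$ of *errors* such that
$$e\,x=e\qquad(e\in E,\ x\in D).$$
Then $\mathbf I\notin E$. A function $D^n\to D$ is *definable* if it is given by a pure $\lambda$-term in $n$ variables.

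A *labelled set* is a set $X$ with maps $\rho:X\to D$ and $\mathrm{err}:E\to X$ such that $\rho(\mathrm{err}\,e)=e$. We call $\rho x$ the label of $x$. Define a category with families [8] as follows.

- A context is a set $\Gamma$ with a number $n$ and a map $\rho:\Gamma\to D^n$. The empty context is a singleton with $n=0$.
- A morphism $\Delta\to\Gamma$ is a function $f$ together with a tuple $\bar t$ of definable functions such that $\rho\circ f=\bar t\circ\rho$.
- A type over $\Gamma$ is a family $(A_\gamma)_{\gamma\in\Gamma}$ of labelled sets.
- A term of $A$ is a family $a_\gamma\in A_\gamma$ together with a definable $t:D^n\to D$, its *tracker*, such that $\rho a_\gamma=t(\rho\gamma)$.
- The extension $\Gamma.A$ is the set of pairs $(\gamma,a)$ with $a\in A_\gamma$, mapped to $(\rho\gamma,\rho a)\in D^{n+1}$.

Trackers are part of the data. Substitution is composition. A morphism into $\Gamma.A$ is precisely a morphism into $\Gamma$ together with a term of the substituted type, so comprehension holds.

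**Proposition 6.1.** *This is a model of $\mathsf C$ with uniqueness of identity proofs and a universe hierarchy with choice at every level.*

*Proof.* All constructions below are pointwise in $\gamma$, and all trackers are fixed $\lambda$-expressions in the trackers of the premises. So everything commutes with substitution. We suppress $\gamma$ and the corresponding variables of trackers.

*Products.* $\Pi(A,B)$ consists of the pairs $(f,d)$, where $f\in\prod_{a\in A}B_a$, $d\in D$, and $d\,(\rho a)=\rho(fa)$ for all $a$. The label of $(f,d)$ is $d$, and $\mathrm{err}\,e:=(a\mapsto\mathrm{err}\,e,\ e)$. Abstraction sends a term $(b,t)$ to the element $(b,\lambda y.\,t(y))$, with tracker $\lambda y.\,t(y)$. Application is its inverse, by $\beta$ and $\eta$ in $D$.

*Inductive types.* Each of $0,1,2,\mathbb N,+,\Sigma,\mathsf W$ has a finite list of constructors $c_1,\dots,c_m$. Interpret it as the set freely generated by the elements $\mathrm{err}\,e$ and these constructors, with
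$$\rho\big(c_j(a_1,\dots,a_k)\big):=\lambda z_1\dots z_m.\;z_j\,(\rho a_1)\cdots(\rho a_k).$$
For W-types, the branching argument is a pair $(f,d)$ as in a product.

The eliminator sends $\mathrm{err}\,e$ to the element $\mathrm{err}\,e$ of the motive. On constructors it is defined by well-founded recursion. Its tracker is
$$\mathbf Y(\lambda r\,w.\;w\,b_1\cdots b_m),$$
where $\mathbf Y$ is a fixed-point combinator and $b_j$ is the abstracted tracker of the $j$-th branch, with recursive calls made through $r$. For example, for a W-type whose step has tracker $t$,
$$b_1=\lambda a\,d.\;t\big(a,d,\lambda y.\,r(d\,y)\big).$$
Tracking holds on errors because $e\,b_1\cdots b_m=e$, and on constructors by induction. The computation rules hold for elements by definition, and for trackers by $\beta$-conversion.

*Universes.* For an inaccessible $\kappa$ with $D\in V_\kappa$, the universe consists of the pairs $(X,d)$ with $X\in V_\kappa$ a labelled set and $d\in D$. The pair has label $d$ and decodes to $X$. Put $\mathrm{err}\,e:=(E,e)$, where $E$ is labelled by inclusion. Codes for the type formers are the constructions themselves, with label $\mathbf I$. An increasing sequence of inaccessibles gives a hierarchy.

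*Propositions.* $\mathsf{Prop}$ consists of the pairs $(P,d)$ with $E\subseteq P\subseteq D$ and $d\in D$. Labels and errors are as for the universes. The pair decodes to $P$, labelled by inclusion, and its code in $\mathsf{Type}$ is this labelled set with label $\mathbf I$. Define the following propositions, each with label $\mathbf I$:
$$\forall(A,P):=\{d\in D: d\,(\rho a)\in P_a\text{ for all }a\in A\},\qquad \mathsf{Id}(a,b):=E\cup\{\mathbf I\mid a=b\}.$$
The map $(f,d)\mapsto d$ is a label-preserving bijection $\Pi(A,P)\to\forall(A,P)$. This gives the rules of $\forall$.

*Identity.* Reflexivity is $\mathbf I$. At $(a,b,p)$, the eliminator returns the given reflexivity case if $p=\mathbf I$, in which case $a=b$. It returns $\mathrm{err}\,p$ if $p\in E$. If the reflexivity case has tracker $t$, the eliminator has tracker $(x,y,p)\mapsto p\,(t(x))$. The computation rule follows. Uniqueness of identity proofs is witnessed by $(p,q)\mapsto p\,q$.

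*Choice.* For each small labelled set $X$ and each $d\in\rho[X]$, choose in the metatheory an element $c(X,d)\in X$ with label $d$. The pair $(\rho[X],\mathbf I)$ is a proposition, and $\mathbf I$ belongs to the proposition $X\to\rho[X]$. So every $h\in\|X\|$ satisfies $h\,\mathbf I\,\mathbf I\in\rho[X]$. Interpret $\mathsf{choice}\,X\,h$ as $c(X,h\,\mathbf I\,\mathbf I)$, with tracker $(x,h)\mapsto h\,\mathbf I\,\mathbf I$. ∎

**Proof of Theorem D(2).** LLPO is the proposition
$$\forall\xi,\zeta{:}2^{\mathbb N}.\;\neg(\mathrm{fin}\,\xi\wedge\mathrm{fin}\,\zeta)\to(\neg\mathrm{fin}\,\xi\vee\neg\mathrm{fin}\,\zeta).$$
Let $D$ be the set of open $\lambda$-terms modulo $\beta\eta$, and let $E=\emptyset$. Then $\bot$ is empty. The proposition $\neg P$ is $D$ if $P$ is empty, and is empty otherwise. The types $\mathbb N$ and $2$ have their standard elements. By choice, $\mathrm{fin}\,\xi$ is equivalent to the corresponding $\Sigma$-type, so it is nonempty iff $\xi$ takes the value $1$.

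Suppose that LLPO is nonempty. By choice, so is its version with $+$ in place of $\vee$. Let $d$ be the label of an element of that version. For a Turing machine $m$, let $\xi_m(n)=1$ iff $m$ halts within $n$ steps with output $0$. Define $\zeta_m$ likewise for output $1$. Labels $x_m,z_m$ for these sequences can be computed from $m$.

The term $d\,x_m\,z_m\,\mathbf I\,(\lambda\_.\mathbf I)\,(\lambda\_.\mathbf K)$ is convertible to exactly one of $\mathbf I$ and $\mathbf K$, and enumerating conversions determines which. The answer is $\mathbf K$ if $m$ outputs $0$, and $\mathbf I$ if $m$ outputs $1$. This computably separates two computably inseparable sets, a contradiction. So LLPO is empty and its negation holds in the model. ∎

## 7. Proof of Theorem D(1)

We choose $D$ and $E$ with a large group of symmetries, and use the fact that pure $\lambda$-terms denote invariant elements. The use of invariance to simulate Kripke models goes back to Läuchli [12].

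### 7.1 Atoms and levels

Intuitionistic propositional logic is complete for Kripke models on finite trees. Choose such models $K_0,K_1,\dots$ so that each unprovable formula fails at the root of infinitely many of them. Adjoin to each $K_i$ a top node $\infty$ that forces every formula. The result is a finite lattice whose least element is the root.

Let $G$ be the $\mathbb F_2$-vector space with basis $\{g_{i,v}: i\in\mathbb N,\ v\in K_i\}$, viewed as an abelian group. An element $x$ of a $G$-set is *finitely supported* if only finitely many basis elements move it. Its *levels* are
$$\ell_i(x):=\bigvee\{v\in K_i: g_{i,v}\,x\ne x\}\ \in K_i\cup\{\infty\}.$$
The following properties are immediate.

- For pairs, $\ell_i(x,y)=\ell_i(x)\vee\ell_i(y)$.
- Equivariant maps do not raise levels.
- If $x$ is finitely supported, then $\ell_i(x)$ is the root for almost all $i$.

Let $A$, the set of *atoms*, be the disjoint union of the $G$-sets $G/H$, where $H$ ranges over the subgroups containing almost all basis elements. Every $G$-set of finitely supported elements has an equivariant map to $A$ that preserves all levels: identify each orbit with the appropriate $G/H$. In particular, fix such a map $m:A\times A\to A$. Put
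$$E:=\{a\in A:\ell_i(a)=\infty\text{ for some }i\}.$$
This set is closed under $G$ and contains no invariant element.

### 7.2 The algebra

Let $D_\infty\cong[D_\infty\to D_\infty]$ be Scott's model over the flat domain $D_0$ obtained by adding a least element to $A$. We use these standard facts [1; 3, §18.2].

- $D_\infty$ is extensional, and every continuous map $D_\infty^n\to D_\infty$ is represented by a unique element.
- $D_0$ embeds in $D_\infty$, with a continuous retraction $\mathrm{pr}$, and $a\,x=a$ for $a\in D_0$.
- Every element is a directed supremum of compact elements. Each compact element is built from finitely many elements of $D_0$ by step functions and finite joins.

By functoriality of the construction, $G$ acts on $D_\infty$ by order automorphisms that commute with application and with $\mathrm{pr}$. By uniqueness of representation, continuous equivariant maps are represented by invariant elements. In particular, closed pure $\lambda$-terms denote invariant elements.

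Let $D$ be the set of finitely supported elements of $D_\infty$. It contains the combinators and is closed under application. It contains all compact elements, so it is extensional by continuity of application. Since $E\subseteq A\subseteq D$, Proposition 6.1 applies to $(D,E)$.

We need one way of constructing continuous maps.

**Lemma 7.1.** *Let $X$ be a finite $G$-set, let $Y\subseteq A^X$ be closed under $G$, and let $f:Y\to D_\infty$ be equivariant. Then $f$ extends to a continuous equivariant map $D_\infty^X\to D_\infty$.*

*Proof.* Extend $f$ to $D_0^X$ by sending everything outside $Y$ to the least element. This is monotone because the elements of $Y$ are maximal. It is continuous because $D_0^X$ has finite height. Now compose with $\mathrm{pr}$ in each coordinate. ∎

Call a set $P$ with $E\subseteq P\subseteq D$ *valid* if it contains an invariant element. Validity is closed under modus ponens. Every proposition with a closed proof is valid, because the label of that proof is denoted by a closed pure $\lambda$-term.

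The interpreted connectives depend only on the underlying sets of their arguments. Every instance of an intuitionistic tautology is valid: apply the proof of its universal closure to copies of $\mathbf I$.

Write $P\preceq Q$ if $P\to Q$ is valid, that is, if some invariant element maps $P$ into $Q$. By the preceding remarks, $\preceq$ is a preorder whose quotient is a Heyting algebra under the interpreted connectives. Write $\approx$ for the associated equivalence. Inclusion implies $\preceq$, so $E\approx\bot$. In particular, $\bot$ is not valid.

### 7.3 Simulating the Kripke models

For a quantifier-free formula $\psi$ put
$$A^i_\psi:=E\cup\{a\in A:\ell_i(a)\text{ forces }\psi\}.$$

**Lemma 7.2.** *If each variable $p$ is interpreted by $A^i_p$, then the interpretation of $\psi$ is equivalent to $A^i_\psi$.*

*Proof.* Fix $i$ and omit the superscript. We have $A_\bot=E\approx\bot$. It remains to treat the three binary connectives. By Lemma 7.1, the map $m$ is represented by an invariant element.

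*Conjunction.* The set $A_{\psi\wedge\chi}$ is included in both $A_\psi$ and $A_\chi$, and $m$ maps $A_\psi\times A_\chi$ into it. So $A_{\psi\wedge\chi}\approx A_\psi\wedge A_\chi$.

*Disjunction.* We have $A_{\psi\vee\chi}=A_\psi\cup A_\chi$, which is an upper bound of the two sets. Suppose that invariant elements $j,j'$ map $A_\psi$ and $A_\chi$ respectively into $P$. Send $a$ to $j\,a$ if $a\in A_\psi$, and to $j'a$ if $a\in A_\chi\setminus A_\psi$. This map is equivariant, so $A_{\psi\vee\chi}\preceq P$ by Lemma 7.1. Hence $A_{\psi\vee\chi}$ is the join.

*Implication.* The map $m$ sends $A_{\psi\to\chi}\times A_\psi$ into $A_\chi$. So $A_{\psi\to\chi}\preceq(A_\psi\to A_\chi)$.

For the converse, given $v\in K_i$, let $H_v$ be spanned by all basis elements other than $g_{i,v}$. The two atoms in $G/H_v$ have $i$-th level $v$, and all their other levels are roots. Let $X\subseteq A_\psi$ be the finite union of the $G/H_v$ with $v\in K_i$ forcing $\psi$. Every function $f:X\to A_\chi$ is finitely supported. So there is an equivariant, level-preserving map $n:(A_\chi)^X\to A$.

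We claim that $n(f)\in A_{\psi\to\chi}$. This is clear if some level of $f$ is $\infty$. Otherwise, let $v\in K_i$ force $\psi$, with $v\ge\ell_i(f)$, and take $a\in G/H_v$. Evaluation is equivariant, so
$$\ell_i(f(a))\le v,\qquad\ell_j(f(a))\le\ell_j(f)\quad(j\ne i).$$
Thus $f(a)\in A_\chi\setminus E$. It follows that $\ell_i(f(a))$ forces $\chi$, and hence so does $v$. So $\ell_i(f)$ forces $\psi\to\chi$, which proves the claim.

Extend $n$ by Lemma 7.1. The map $d\mapsto n\big((d\,a)_{a\in X}\big)$ is then continuous and equivariant. It sends $A_\psi\to A_\chi$ into $A_{\psi\to\chi}$, as required. ∎

### 7.4 The refutations

Let $\theta(\bar p)$ be intuitionistically unprovable, and let $\Theta\subseteq D$ interpret $\forall\bar p.\,\theta$. Choose indices $i_0<i_1<\cdots$ such that $\theta$ fails at the root of each $K_{i_k}$. Instantiating the quantifiers and applying Lemma 7.2 gives invariant elements $o_k$ that map $\Theta$ into $A^{i_k}_\theta$.

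Let $d\in\Theta$. Since $d$ is finitely supported and $o_k$ is invariant, $\ell_{i_k}(o_kd)$ is the root for all large $k$. That root does not force $\theta$. So $o_kd\in E$ for all large $k$.

Define $F:D_\infty\to D_\infty$ by searching for the first error. Put $F(d):=e$ if, for some $k$,
$$\mathrm{pr}(o_kd)=e\in E\qquad\text{and}\qquad\mathrm{pr}(o_jd)\in A\setminus E\ \text{ for all }j<k.$$
Otherwise let $F(d)$ be the least element. The sets $F^{-1}(e)$ for $e\in E$ are disjoint and Scott-open, so $F$ is continuous. It is equivariant, and it maps $\Theta$ into $E$. Therefore $\Theta\preceq E\approx\bot$, and $\neg\forall\bar p.\,\theta$ is valid.

Next, the sets $E\cup\{\mathbf I\}$ and $D$ are distinct and both valid. Their logical equivalence is therefore valid, while their identity proposition is $E$. So the negation of propositional extensionality is valid. Similarly, $\mathbf I$ and $\mathbf K$ are distinct invariant proofs of the proposition $D$. So the negation of proof irrelevance is valid.

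Finally, suppose that finitely many of these negations $N_1,\dots,N_k$ were inconsistent with the theory. Then $N_1\to\cdots\to N_k\to\bot$ would have a closed proof, and so would be valid. By modus ponens $\bot$ would be valid, which it is not. ∎
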